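\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\floatname{algorithm}{Pseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\tO}{\tilde{O}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\calT}{{\cal T}}
\newcommand{\Broadcast}{\textsc{Broadcast}}
\newcommand{\Prepare}{\textsc{Prepare}}
\newcommand{\Dispatch}{\textsc{Dispatch}}
\newcommand{\Collect}{\textsc{Collect}}
\newcommand{\algOne}{\textsc{StrideGossip}}
\newcommand{\algTwo}{\textsc{LayerGossip}}
\newcommand{\algThree}{\textsc{DenseGossip}}
\newcommand{\emparagraph}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{Gossiping in Directed Ad-Hoc Radio Networks\\ in $\tO(D\Delta)$ Time}
\author{Claude}
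\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider deterministic gossiping in ad-hoc radio networks. The network is a strongly connected
directed graph of unknown topology, with $n$ nodes labeled by integers smaller than $N$, and every
node has a \emph{rumor} that must reach all other nodes. There is no collision detection.

If the diameter is $D$ and the maximum in-degree is $\Delta$, a single rumor can be broadcast in time
$O(D\Delta\log N)$. The best bound for gossiping in terms of these parameters, proved in 2002, is
$\tO(D\Delta^{3/2})$. We close this gap with a protocol that completes gossiping in time
$O(D\Delta\log^3N)$. This is optimal up to the polylogarithmic factor when the computation may be
started by a single node. We also give an $\tO(n+D^2)$-time protocol that allows arbitrary in-degrees and
polynomially large labels.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

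\section{Introduction}
\label{sec: introduction}

We consider the problem of \emph{gossiping} in ad-hoc radio networks. Every node starts with its own
\emph{rumor}, and all nodes must learn all rumors. The network is a directed graph, and a transmission
reaches all out-neighbors of the sender. A node hears a message only if exactly one of its in-neighbors
transmits, and it cannot tell a collision from silence. The nodes have distinct labels from
$\{0,1,\dots,N-1\}$, but they do not know the graph. A message may carry any number of rumors.

Two features of a network delay communication: distance, measured by the diameter $D$, and contention,
measured by the maximum in-degree $\Delta$. To \emph{broadcast} one rumor, it is enough that each node hear
\emph{some} informed in-neighbor. This costs $\tO(\Delta)$ steps per hop and $\tO(D\Delta)$ in
total.\footnote{The $\tO$ notation hides factors polylogarithmic in $N$.} In gossiping, different
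in-neighbors carry different rumors. Hearing \emph{all} of them without feedback costs about $\Delta^2$
steps per hop, which leads to the $\tO(D\Delta^2)$-time protocol of Clementi, Monti and
Silvestri~\cite{CMS}. G\k{a}sieniec and Lingas~\cite{GL} improved this to $O(D\Delta^{3/2}\log^3 n)$ in
2002, and theirs is still the best bound in terms of $D$ and $\Delta$ (see~\cite{WC}). It has remained
open whether gossiping can be done within the same $\tO(D\Delta)$ bound as broadcasting.

\paragraph{Our results.}
We show that it can. Our main result is a deterministic protocol that completes gossiping in time
$O(D\Delta\log^3N)$ on every strongly connected network. If $\Delta\le D\log N$, the time is
$O(D\Delta\log^2N)$. These bounds depend only polylogarithmically on the size of the network. If $D$ and
$\Delta$ are unknown, the time grows by one more logarithmic factor.

The protocol does not need all nodes to be awake at the start. When a single node may start the computation,
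$\Omega(D\Delta)$ steps are necessary, so in that model the complexity of gossiping is now determined up to
a polylogarithmic factor. When all nodes start together, our bound matches the best known bound for
broadcasting in terms of $D$ and $\Delta$, again up to such a factor. We do not claim a lower bound of
$\Omega(D\Delta)$ for this case. The known hard instances for broadcasting are not strongly connected,
and adding return edges to them creates feedback that their analysis does not account for.

In the last part of the paper we treat dense networks, where $D\Delta$ can be much larger than the number
$n$ of nodes. We give a protocol with running time $O(n\log^3N+D^2\log^6N)$. For polynomially large labels
this is nearly linear whenever $D=O(\sqrt n)$, and it improves the known $\tO(n^{4/3})$ bound whenever
$D=O(n^{c})$ with $c<2/3$.

All our protocols rest on the idea that Chrobak and Costello~\cite{CC} used for gathering rumors in trees.
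They classify the nodes of a tree by height, in the sense of Strahler. Nodes of equal height form paths
that can be traversed without collisions, and expensive contention resolution is needed only where the height
changes, which happens $O(\log n)$ times. The costs of distance and of contention are then added rather
than multiplied. We use this to let a leader poll the part of the network that it has already charted in time
$\tO(D+\Delta)$. We also show that the leader can answer in time $\tO(D+\Delta)$, although its answer
must cross parts of the network that it has not charted. Within the $\tO(D\Delta)$ budget the leader can thus
afford $\min(D,\Delta)$ rounds of feedback, and this turns out to be enough.

\paragraph{Related work.}
Deterministic broadcasting is well understood. Besides the $\tO(D\Delta)$ upper bound,
\cite{CMS} proves a lower bound of $\Omega(D\Delta\log(n/\Delta))$ for $D\Delta=O(n)$, where $D$ is the
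eccentricity of the source. In terms of $n$, broadcasting takes time $\tO(n)$~\cite{CGR,CD}.

For gossiping, an $\tO(n^{3/2})$ bound was given in~\cite{CGR}. G\k{a}sieniec, Radzik and Xin~\cite{GRX}
reduced it to $\tO(n^{4/3})$, even for polynomially large labels, and the logarithmic factors were later
improved in~\cite{KSYC}. Recently Wu and Chrobak~\cite{WC} obtained $\tO((mn)^{3/5})$ for networks with $m$
edges and $\tO(\Delta^{1/2}n)$ for $\Delta$-regular networks. For regular networks our main theorem
gives $O(n\log^3N)$ (Corollary~\ref{cor: regular}).

The closest earlier work is~\cite{GL}. It introduced the approach, which we follow, of combining
techniques for unknown networks with techniques for networks of known topology. For \emph{undirected}
networks of known topology, G\k{a}sieniec, Peleg and Xin~\cite{GPX} used Strahler ranks to gossip in time
$O(D+\Delta\log n)$. The tree in our Lemma~\ref{lem: collect} is a directed version of their gathering
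spanning tree.

\paragraph{Connections to other problems.}
In \emph{information gathering}~\cite{CC,CCG} all rumors must reach one target node, and the network
need not be strongly connected. Our bound cannot extend to this problem. On a star with $\Delta\le\sqrt N$ leaves
the senders get no feedback, so their transmissions must form a strong selector, and this takes
$\Omega(\Delta^2\log N/\log\Delta)$ steps~\cite{CMS}.

On a multiple-access channel \emph{with} acknowledgments, $\Delta$ contenders can all be served in time
$\tO(\Delta)$, by silencing those that have succeeded~\cite{KG}. Our model has no acknowledgments. The
protocol in Section~\ref{sec: main} creates them, for all receivers in a layer at once, by routing them through the leader.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec: preliminaries}

This section fixes the model and collects the tools that all three protocols use.

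\paragraph{Radio networks.}
A network is a strongly connected directed graph $G$ with $n\ge2$ nodes and no loops. The nodes have distinct
labels from $[N]=\{0,1,\dots,N-1\}$, and we identify each node with its label. Let
$\lambda=\lceil\log_2N\rceil$. We write $\In(v)$ for the set of in-neighbors of $v$, and $d(u,v)$ for
the length of a shortest path from $u$ to $v$. Unless stated otherwise, the nodes know $N$, an upper
bound $D$ on the diameter, and an upper bound $\Delta$ on the in-degrees.

Time is divided into synchronous steps. In each step a node either transmits or listens. A node $w$
\emph{hears} $u$ if $w$ listens and $u$ is the only node of $\In(w)$ that transmits. Otherwise $w$
receives nothing. As usual in this area, messages have unlimited size and local computation is free.
In particular, the set families below can be found by exhaustive search.

An arbitrary nonempty set of nodes is awake at step $0$. Any other node is silent until it first hears
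a message. Every message includes the current step number, so all awake nodes share a clock.
The customary model for gossiping is the special case in which all nodes are awake at step $0$.

\paragraph{Heights.}
Let $\calT$ be a rooted tree, and let $\calT_u$ be the subtree rooted at $u$. A leaf has \emph{height}
$0$. Let $v$ be an internal node, and let $h$ be the largest height of a child of $v$. The height of $v$ is $h$
if only one child has height $h$, and it is $h+1$ otherwise. This is the $2$-height of~\cite{CC}.

\begin{lemma}[\cite{CC}]\label{lem: heights}
A tree with $\ell$ leaves has no node of height greater than $\log_2\ell$. For each node $u$, the nodes
of $\calT_u$ that have the same height as $u$ form a path ending at $u$.
\end{lemma}

Indeed, by induction, a node of height $h$ has at least $2^h$ leaves in its subtree. Also, heights do not
decrease towards the root, and a node has at most one child of its own height.

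\paragraph{Selectors.}
A set $S$ \emph{isolates} $u$ from $X$ if $S\cap X=\{u\}$. A sequence of sets isolates $u$ from $X$ if
one of its members does. A set $A$ of nodes \emph{runs} a sequence $S_1,\dots,S_m$ if, in the $t$th
of $m$ consecutive steps, the nodes of $A\cap S_t$ transmit and all other nodes listen.

For $1\le q\le k$, a \emph{$(k,q)$-selector} is a sequence of subsets of $[N]$ with the following property: for
every $X\subseteq[N]$ with $|X|\le k$, fewer than $q$ elements of $X$ fail to be isolated from $X$.
De~Bonis, G\k{a}sieniec and Vaccaro~\cite{DGV} proved that, for $1\le s\le k<N$, there are
$O(k^2\log N/(k-s+1))$ sets that isolate at least $s$ elements from every $k$-element set. Take $s=k-q+1$,
and extend smaller sets $X$ to $k$ elements. This gives a $(k,q)$-selector of length $O(k^2\lambda/q)$.
For $k\ge N$ the $N$ singletons achieve the same bound.

The \emph{halving family} $H_k$ is the concatenation of $(2^i,\lceil 2^i/4\rceil)$-selectors for
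$i=0,1,\dots,\lceil\log_2k\rceil$. It has length $O(k\lambda)$. It isolates at least half of the elements of
every set $X$ with $|X|\le k$, as can be seen by choosing $i$ with $2^{i-1}<|X|\le2^i$. For $k=1$ we take
$H_1$ to be the single set $[N]$.

We need two more families, which depend on sets known in advance. The first is standard in
broadcasting with known topology~\cite{CW}.

\begin{lemma}\label{lem: cover}
For any collection of at most $N$ nonempty subsets of $[N]$ there are $p=O(\lambda^2)$ sets
$A_1,\dots,A_p$ such that each set of the collection meets some $A_t$ in exactly one element.
\end{lemma}

\begin{proof}
For each $i=0,\dots,\lambda$ draw $\lceil 4e\ln N\rceil$ independent random sets, each containing every label
independently with probability $2^{-i}$. For a set $X$ of the collection choose $i$ with
$|X|\le2^i<2|X|$. A random set drawn for this $i$ meets $X$ in exactly one element with probability
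$|X|2^{-i}(1-2^{-i})^{|X|-1}\ge1/(2e)$. So $X$ fails with probability at most $N^{-2}$, and the union
bound applies.
\end{proof}

\begin{lemma}\label{lem: tailored}
Let $W\subseteq[N]$, and for each $w\in W$ let $\Gamma(w)\subseteq[N]\setminus\{w\}$ be a set of size at
most $\Delta$. Put $\Gamma[w]=\Gamma(w)\cup\{w\}$. There is a sequence of $O(\Delta\lambda)$ subsets of $[N]$
that, for each $w\in W$,
\begin{enumerate}
\item[(a)] isolates every element of $\Gamma(w)$ from $\Gamma[w]$, and
\item[(b)] isolates at least half of the elements of $X$ from $X\cup\Gamma[w]$, for every
$X\subseteq[N]\setminus\Gamma[w]$ with $|X|+|\Gamma(w)|\le\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $\lceil10e(\Delta+1)\ln N\rceil$ independent random sets, each containing every label independently with
probability $1/(\Delta+1)$. Let $Y'\subseteq Y$ and $|Y|\le\Delta+1$. One random set isolates some element
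of $Y'$ from $Y$ with probability at least $|Y'|/(e(\Delta+1))$. So the probability that the sequence
isolates no element of $Y'$ from $Y$ is at most $N^{-10|Y'|}$.

Thus (a) fails with probability at most $N^2N^{-10}$. If (b) fails, then for some $w$ and $X$ there is a set
$X'\subseteq X$ with $|X'|>|X|/2$, none of whose elements is isolated. For $|X|=s$ there are at most
$N\cdot N^s2^s\le N^{3s}$ such triples $(w,X,X')$. So (b) fails with probability at most
$\sum_{s\ge1}N^{3s}N^{-5s}\le1/3$.
\end{proof}

\paragraph{Broadcasting and leader election.}
Procedure {\Broadcast} starts from a set $S$ of sources and has $D$ phases. In the first phase the sources
run $H_\Delta$. In each later phase, $H_\Delta$ is run by the nodes that were first informed in the
preceding phase. By induction, the nodes first informed in phase $j$ are exactly those at distance $j$ from $S$.
The running time is $O(D\Delta\lambda)$.

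A leader can be elected with $\lambda$ broadcasts~\cite{CGR}. Initially every node is a candidate. For each
bit position in turn, the candidates whose label has a $1$ in that position act as sources, and a
candidate that has a $0$ there withdraws if it is informed. In the end exactly one candidate remains.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An $O(D\Delta\log^2N+\Delta^2\log N)$-Time Protocol}
\label{sec: simple}

We begin with Protocol~{\algOne}, which reaches the desired bound when $\Delta$ is not much larger than $D$.

\begin{theorem}\label{thm: simple}
Gossiping can be completed deterministically in time $O(D\Delta\log^2N+\Delta^2\log N)$.
\end{theorem}

The protocol is built from three procedures. They depend on a parameter $q$, which controls how
many in-neighbors a node may fail to discover. In this section $q=1$, but the next
section needs the general case.

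\paragraph{Preparation.}
Procedure $\Prepare(q)$, for $1\le q\le\Delta$, has three parts.
\begin{enumerate}
\item One broadcast from the awake nodes wakes the whole network. Then a leader $r$ is elected.
\item All nodes run a $(\Delta+1,q)$-selector, transmitting their labels. Let $\Gamma(v)$ be the set of
nodes that $v$ hears.
\item The leader broadcasts. Each node $v\ne r$ takes the first node that it hears in this broadcast as its
\emph{predecessor} $\pred(v)$, and adds it to $\Gamma(v)$. The \emph{address} of $r$ is the one-term sequence
$(r,\Gamma(r))$. The address of $v\neq r$ is the address of $\pred(v)$ followed by $(v,\Gamma(v))$. Each node transmits
its own address in this broadcast.
\end{enumerate}
Applying the selector property to $\In(v)\cup\{v\}$, we obtain
\begin{equation}\label{eq: lists}
\Gamma(v)\subseteq\In(v)\qquad\text{and}\qquad|\In(v)\setminus\Gamma(v)|\le q-1 .
\end{equation}
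The predecessors form a tree rooted at $r$, in which the \emph{depth} of $v$ is $d(r,v)\le D$. The
\emph{record} of a node consists of its rumor and its address. The procedure takes time
$O(D\Delta\lambda^2+\Delta^2\lambda/q)$.

\paragraph{Sending from the leader.}
The record of $v$ shows the leader a path to $v$, and almost all the interference along this path.
Procedure {\Dispatch} uses this information.

\begin{lemma}\label{lem: dispatch}
If the leader knows the records of all nodes in a set $X$, then it can deliver any message to all these nodes in
$O(D\lambda^2|H_q|)$ steps.
\end{lemma}

\begin{proof}
Let $Y_j$ be the set of nodes of depth $j$ that occur in the addresses of $X$. The leader knows $\Gamma(v)$ for
each $v\in Y_{j+1}$, and $\Gamma(v)\cap Y_j$ is nonempty because it contains $\pred(v)$. By
Lemma~\ref{lem: cover} the leader can choose sets $A_{j,1},\dots,A_{j,p}\subseteq Y_j$ such that each
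$v\in Y_{j+1}$ has $|\Gamma(v)\cap A_{j,t}|=1$ for some $t$. It appends all these sets to the message.
Then, for $j=0,\dots,D-1$ and $t=1,\dots,p$, the nodes of $A_{j,t}$ run $H_q$, transmitting the message.

We claim that the nodes of $Y_j$ have the message before the turn of $A_{j,1}$ comes. This is true for
$Y_0=\{r\}$. Assume it for $j$, let $v\in Y_{j+1}$, and choose $t$ as above. By~\eqref{eq: lists},
$1\le|\In(v)\cap A_{j,t}|\le q$, so $H_q$ isolates an element of $\In(v)\cap A_{j,t}$. Since
$v\notin A_{j,t}$, node $v$ is listening, and it hears the message.
\end{proof}

\paragraph{Sending to the leader.}
Let $L_j=\{v: d(v,r)=j\}$ and $B_i=L_0\cup\dots\cup L_i$. Note that these layers are defined by distances
\emph{to} the leader, and are unrelated to depths. We say that \emph{radius $i$ is charted} if the
leader knows the records of all nodes in $B_i$, and knows $\In(w)$ for each $w\in B_{i-1}$. (Here
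$B_{-1}=\emptyset$.) In this case the leader also knows the layers $L_0,\dots,L_i$ and all edges from
$L_j$ to $L_{j-1}$ for $j\le i$. Procedure {\Collect} is given by the next lemma.

\begin{lemma}\label{lem: collect}
If radius $i\le D$ is charted, then the leader can learn everything known to the nodes of $B_i$ using one
{\Dispatch} and $O(D\lambda+\Delta\lambda^2)$ further steps.
\end{lemma}

\begin{proof}
The leader constructs a tree $\calT$ on $B_i$, rooted at $r$, in which each node of $L_j$ has its
parent in $L_{j-1}$. It processes the layers in the order $j=i,i-1,\dots,1$. When $L_j$ is reached, the children of
its nodes have been chosen, so their heights are determined. For each $h$, let $U$ be the set of nodes of height
$h$ in $L_j$. As long as some $w\in L_{j-1}$ has two or more in-neighbors in $U$, make all of them children
of $w$ and delete them from $U$. Let $F_{j,h}$ be what remains of $U$. Each node of $F_{j,h}$ takes any of its
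out-neighbors in $L_{j-1}$ as its parent. The construction has two properties:
\begin{description}
\item[(F1)] No node of $L_{j-1}$ has two in-neighbors in $F_{j,h}$.
\item[(F2)] If $u\in L_j$ and its parent both have height $h$, then $u\in F_{j,h}$.
\end{description}
Property (F1) is the stopping condition. Property (F2) holds because the parent of a deleted node has two
children of height $h$, and therefore has greater height.

The leader also applies Lemma~\ref{lem: tailored} with $W=B_{i-1}$ and the complete lists $\In(w)$, obtaining a
sequence $\bar S$ of length $O(\Delta\lambda)$. It dispatches $\bar S$ and the sets $F_{j,h}$ to $B_i$. Then
stages $h=0,1,\dots,\lambda$ follow, in which every transmitter sends all that it knows. Stage $h$ has two
parts.
\begin{itemize}
\item Part~1 has one step for each $j=i,i-1,\dots,1$, in which exactly the nodes of $F_{j,h}$ transmit.
By (F1), each of them is heard by its parent.
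\item In Part~2 the nodes of $B_i$ run $\bar S$. By Lemma~\ref{lem: tailored}(a), every node of $B_{i-1}$
hears all its in-neighbors.
\end{itemize}
Call the information that a node has at the start of the procedure its \emph{data}. We prove the following
invariant by induction on $h$.
\begin{description}
\item[($\mathbf{I}_h$)] If $u\ne r$ has height less than $h$, then before stage $h$ the parent of $u$ has
the data of all nodes of $\calT_u$.
\end{description}
Invariant ($\mathbf{I}_0$) is vacuous. Assume ($\mathbf{I}_h$), and let $u\neq r$ have height $h$. By
Lemma~\ref{lem: heights}, the nodes of height $h$ in $\calT_u$ form a path $P$ ending at $u$. A child of
a node of $P$ is either on $P$ or has height less than $h$. So when stage $h$ begins, all data of $\calT_u$
is held by nodes of $P$. By (F2), each node of $P$ other than $u$ transmits in Part~1, and they do so in
their order along $P$. Hence after Part~1 all this data is at $u$. In Part~2 it reaches the parent of $u$.
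This proves ($\mathbf{I}_{h+1}$).

All heights are at most $\lambda$, so after the last stage the leader has all data. There are $\lambda+1$
stages, each of length $O(D+\Delta\lambda)$.
\end{proof}

We pad {\Dispatch} and {\Collect} with idle steps so that their lengths depend only on $N$, $D$,
$\Delta$ and $q$. Then every node knows when each procedure starts and ends. A node that has received no
instructions for a procedure only listens during it.

\paragraph{The protocol.}
Protocol~{\algOne} is shown in Pseudocode~\ref{alg: stride}. Each node first learns its neighborhood of radius
$g=\lceil D/\Delta\rceil$. After that, each {\Collect} extends the charted radius by $g$.

\begin{algorithm}[ht]
\caption{\algOne}\label{alg: stride}
\begin{algorithmic}[1]
\State $\Prepare(1)$; \ $g\gets\lceil D/\Delta\rceil$
\For{$t=1,\dots,g$}
  \State all nodes run a $(\Delta+1,1)$-selector, transmitting all records they know
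\EndFor
\For{$t=1,\dots,\lceil D/g\rceil-1$}
  \State {\Collect} from $B_{tg}$
\EndFor
\State {\Broadcast} all rumors from $r$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm: simple}]
Since $q=1$, by~\eqref{eq: lists} the record of each node $v$ includes $\In(v)$. So radius $i$ is charted
as soon as the leader has the records of $B_i$.

In each iteration of the first loop every node hears all its in-neighbors. After this loop, $v$ has the record
of every $u$ with $d(u,v)\le g$. In particular, radius $g$ is charted. Every node of $B_{(t+1)g}$ is
within distance $g$ of a node of $B_{tg}$, so a {\Collect} from $B_{tg}$ charts radius $(t+1)g$. After the
second loop the leader has all records, and the final broadcast completes gossiping.

Preparation and the first loop take time $O(D\Delta\lambda^2+g\Delta^2\lambda)=
O(D\Delta\lambda^2+\Delta^2\lambda)$. Since $|H_1|=1$, each {\Collect} takes time $O((D+\Delta)\lambda^2)$.
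Their number is less than $\lceil D/g\rceil\le\min(D,\Delta)$, and $\min(D,\Delta)\cdot(D+\Delta)\le2D\Delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A Protocol with Running Time $O(D\Delta\log^3N)$}
\label{sec: main}

We now remove the quadratic term and obtain the main result of the paper.

\begin{theorem}\label{thm: main}
Gossiping in strongly connected ad-hoc radio networks with diameter at most $D$ and in-degrees at most
$\Delta$ can be completed deterministically in time $O(D\Delta\log^3N)$.
\end{theorem}

If $\Delta\le D\lambda$, then Theorem~\ref{thm: simple} already gives $O(D\Delta\lambda^2)$. So we assume
that $\Delta>D\lambda$. In this range there is no time for a node to discover all its in-neighbors unaided. We
settle for
\[
q=\Big\lceil\frac{\Delta}{D\lambda}\Big\rceil\le\frac{2\Delta}{D\lambda}.
\]
With this choice, $\Prepare(q)$ takes time $O(D\Delta\lambda^2)$. A {\Dispatch} takes time
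$O(D\lambda^2\cdot q\lambda)=O(\Delta\lambda^2)$, and so does a {\Collect}.

{\Dispatch} tolerates the missing edges, but {\Collect} needs complete lists. Protocol~{\algTwo}
(Pseudocode~\ref{alg: layer}) obtains them with the help of the leader, one layer at a time. The leader maintains a set
$R$ of \emph{registered} nodes, whose records it knows. A node regards itself as unregistered until it receives a
copy of $R$ that contains it. The protocol has phases $i=0,1,\dots,D-1$ and preserves the following invariant.
\begin{description}
\item[($\mathbf{J}_i$)] When phase $i$ starts, radius $i$ is charted, $R=B_i$, and each node knows whether it is in $R$.
\end{description}

\begin{algorithm}[ht]
\caption{\algTwo}\label{alg: layer}
\begin{algorithmic}[1]
\State $\Prepare(q)$; \ $R\gets\{r\}$
\For{$i=0,1,\dots,D-1$}
  \For{$t=1,\dots,\lambda$} \Comment{Part 1: find the nodes of $L_{i+1}$}
    \State the nodes outside $R$ run $H_\Delta$, transmitting their own records
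    \State {\Collect} from $B_i$
    \State add to $R$ the nodes heard in line~4 by nodes of $B_i$; \ {\Dispatch} $R$ to $R$
  \EndFor
  \State $\Gamma'(w)\gets\emptyset$ for each $w\in L_i$
  \For{$t=1,\dots,\lambda$} \Comment{Part 2: find the edges into $L_i$}
    \State let $\bar S$ be the sequence from Lemma~\ref{lem: tailored} for $W=L_i$ and the lists $\Gamma'$
    \State {\Dispatch} $\bar S$ to $R$; \ the nodes of $R$ run $\bar S$, transmitting their labels
    \State {\Collect} from $B_i$
    \State for each $w\in L_i$, add to $\Gamma'(w)$ the nodes that $w$ heard during $\bar S$
  \EndFor
\EndFor
\State {\Broadcast} all rumors from $r$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Invariant ($\mathbf{J}_0$) holds after line~1. We assume ($\mathbf{J}_i$) and prove ($\mathbf{J}_{i+1}$).
Radius $i$ stays charted during the phase, so all calls to {\Collect} are valid. The leader knows
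the records of $R$, so all calls to {\Dispatch} are valid too.

\emparagraph{Part 1: nodes.}
Only in-neighbors of $B_i$ are registered, so $R\subseteq B_{i+1}$ throughout. Fix $w\in L_i$, and consider
the set $X=\In(w)\setminus R$ at the start of an iteration. In line~4, node $w$ listens, and its
in-neighbors that run $H_\Delta$ are exactly those in $X$. So $w$ hears at least half of $X$. The leader obtains the
records of these nodes and registers them, and they are told so before the next iteration. Thus each iteration
at least halves $|X|$. Initially $|X|<N\le2^\lambda$, so after $\lambda$ iterations $X$ is empty.
Every node of $L_{i+1}$ is an in-neighbor of some $w\in L_i$. Hence $R=B_{i+1}$ at the end of Part~1.

\emparagraph{Part 2: edges.}
Part~1 need not reveal all edges into $L_i$, since a node falls silent once \emph{some} node of $B_i$ has
heard it. However, all in-neighbors of $L_i$ are now registered, so the leader can prescribe their transmissions.
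Fix $w\in L_i$. We always have $\Gamma'(w)\subseteq\In(w)$. Consider the set $X=\In(w)\setminus\Gamma'(w)$ at
the start of an iteration. By Lemma~\ref{lem: tailored}(b), the sequence $\bar S$ isolates at least half of the
elements of $X$ from $\In(w)\cup\{w\}$. These elements belong to $R$, so $w$ hears them, and they are added to
$\Gamma'(w)$. After $\lambda$ iterations $\Gamma'(w)=\In(w)$. So radius $i+1$ is charted, which proves
($\mathbf{J}_{i+1}$).

\medskip
By ($\mathbf{J}_D$), the leader ends up with all rumors. Each of the $2D\lambda$ iterations consists of one {\Dispatch},
one {\Collect}, and one sequence of length $O(\Delta\lambda)$, so it takes time $O(\Delta\lambda^2)$. The total time is
$O(D\Delta\lambda^3)$.
\end{proof}

\paragraph{Removing the knowledge of $D$ and $\Delta$.}
For $s=0,1,2,\dots$, and for each pair of nonnegative integers with $a+b=s$, run the protocol afresh with
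the bounds $2^a$ and $2^b$, for its fixed length of $O(2^s\lambda^3)$ steps. In a run with wrong bounds, a node
whose action is undefined just listens. A run with valid bounds occurs for some $s\le\log_2(D\Delta)+2$, where $D$ and
$\Delta$ are now the true values. So all rumors are delivered within $O(D\Delta\log^4N)$ steps.

\paragraph{Regular networks.}
A network is \emph{$\Delta$-regular} if all its in-degrees and out-degrees equal $\Delta$.

\begin{corollary}\label{cor: regular}
If the nodes know $n$ and $\Delta$, then gossiping in $\Delta$-regular networks can be completed deterministically in
time $O(n\log^3N)$.
\end{corollary}

\begin{proof}
It is enough to recall why such a network has diameter at most $3n/\Delta$ (cf.~\cite{Soares}). Let
$M_0,\dots,M_\ell$ be the nonempty layers of nodes by distance from a fixed node, let $M_{\ell+1}=\emptyset$, and let $j<\ell$. At most
$|M_j||M_{j+1}|$ edges leave $M_0\cup\dots\cup M_j$, and by regularity equally many enter this set. Counting the edges
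with tail in $M_{j+1}$ gives $\Delta|M_{j+1}|\le|M_{j+1}|\,(|M_j|+|M_{j+1}|+|M_{j+2}|)$. Divide by $|M_{j+1}|$ and sum over $j$
to get $\ell\Delta\le3n$.
\end{proof}

\paragraph{A lower bound.}
For completeness, we adapt the layered argument for broadcasting (see~\cite{CMS}) to strongly connected networks.

\begin{theorem}\label{thm: lower}
Let $D\ge3$ and $N\ge D\Delta$. If only one node is awake at step $0$, then every deterministic gossiping protocol
needs at least $(D-2)\Delta$ steps on some strongly connected network with diameter at most $D$ and in-degrees at most $\Delta$.
\end{theorem}

\begin{proof}
The network has layers $V_0,\dots,V_{D-1}$, with all edges from $V_j$ to $V_{(j+1)\bmod D}$. Layer $V_0=\{0\}$ is awake.
For $j\ge1$, layer $V_j$ is a nonempty subset of its own block of $\Delta$ labels. All nodes of $V_j$ wake in the same
step $t_j$. Until $V_{D-1}$ wakes, the behavior of a node of $V_j$ depends only on its label and on $V_0,\dots,V_{j-1}$.

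We choose the layers in order. For $1\le j\le D-2$ and for each of the $\Delta-1$ steps $t$ that follow $t_j$, let $S_t$ be the set
of labels in block $j$ that would transmit in step $t$. Start with the whole block and, while some $S_t$ isolates a label from the
current set, delete that label. Each $S_t$ causes at most one deletion, so a nonempty set remains. Let $V_j$ be this set. Then
$t_{j+1}\ge t_j+\Delta$, and so $t_{D-1}\ge(D-2)\Delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An $\tO(n+D^2)$-Time Protocol for Dense Networks}
\label{sec: dense}

In this section we assume no bound on the in-degrees. Instead, the nodes know an upper bound $n$ on the size of
the network, where $D\le n\le N$.

\begin{theorem}\label{thm: dense}
Gossiping can be completed deterministically in time $O(n\log^3N+D^2\log^6N)$.
\end{theorem}

Protocol~{\algThree} also charts one layer in each phase. Now, however, a phase costs $\tO(D)$ steps plus, in an amortized
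sense, $\tO(1)$ steps for each node that the leader learns about. The three subsections below
adapt the broadcast, the two feedback procedures, and the protocol itself.

We describe the protocol as if there were $O(\lambda)$ independent \emph{channels}. In one \emph{round}, a node can
transmit or listen on each channel separately. A round is simulated by $O(\lambda)$ steps, one for each channel. We fix a constant
$c$ and pad each $H_k$, for $k=1,2,4,\dots,2^\lambda$, to length exactly $ck\lambda$. There is a \emph{selector channel}
for each such $k$, on which time is cut into \emph{windows} of $ck\lambda$ rounds. There are also a \emph{control channel} and
a \emph{noise channel}.

\subsection{Broadcasting along Short Paths}

We need addresses of length $O(D)$, but cannot afford to broadcast layer by layer. The next lemma
modifies the protocol of~\cite{CGR} by making newly informed nodes wait.

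\begin{lemma}\label{lem: shallow}
Broadcasting from any nonempty set of sources can be done in $O(n\lambda)$ rounds, so that the first message heard by each
node has made $O(D)$ hops.
\end{lemma}

\begin{proof}
Let $b$ be the least power of two with $b\ge n/D$. In each window of each selector channel $k\ge b$, the family $H_k$ is run
by the nodes that were informed before the window began.

Let $v_0,\dots,v_\ell=v$ be a shortest path from the sources to a node $v$, so $\ell\le D$. For $1\le a\le\ell$, let $X_a$ be the
set of nodes whose last out-neighbor among $v_1,\dots,v_\ell$ is $v_a$. These sets are disjoint. Call the largest $a$ for which $X_a$ contains an
informed node the \emph{front}. It exists because $v_0$ is informed, and it never decreases.

Suppose that the front is $a$, and let $k$ be the least power of two with $k\ge\max(b,|X_a|)$. A full window of channel $k$ passes
within $2ck\lambda$ rounds. If the front is still $a$ when this window begins, then the informed in-neighbors of $v_a$ form a
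nonempty subset of $X_a$. So $v_a$ is informed by the end of the window. Then either $v_a=v$, or the front has advanced, because $v_a$ is an
in-neighbor of $v_{a+1}$. Hence $v$ is informed within $\sum_a4c\lambda(b+|X_a|)\le4c\lambda(Db+n)\le12cn\lambda$ rounds.

All windows begin at multiples of $cb\lambda$, and a newly informed node waits for one to begin. So a chain of first receptions
has at most one hop in each period of $cb\lambda$ rounds. There are $O(n/b)=O(D)$ such periods.
\end{proof}

Using this broadcast, we wake all nodes, elect a leader $r$, and define predecessors, depths, addresses and records as
in Section~\ref{sec: simple}, but without the lists $\Gamma$. This takes $O(n\lambda^2)$ rounds, and all depths are $O(D)$.

\subsection{Feedback with Amortized Cost}

Both feedback procedures use the control channel. As before, $R$ is the set of registered nodes.

\paragraph{Sending from the leader.}
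Let $Y$ be the set of nodes other than $r$ that occur in addresses of registered nodes. The leader keeps $Y$ partitioned into
\emph{batches} $Q_1,\dots,Q_s$, followed by a set $Q_*$ of \emph{loose} nodes. A node that enters $Y$ is loose at first.
Write $\pred(Q)=\{\pred(v):v\in Q\}$. The protocol will maintain two conditions:
\begin{description}
\item[(B1)] The predecessor of each node of $Y$ is $r$, or lies in the same or an earlier set of the partition.
\item[(B2)] $s\le\lambda+1$, and for each batch $Q$ the leader knows all edges from $\pred(Q)$ to $Q$.
\end{description}

\begin{lemma}\label{lem: dense dispatch}
Under \emph{(B1)} and \emph{(B2)}, the leader can deliver a message to all registered nodes in $O(D\lambda^3+|Q_*|)$ rounds.
\end{lemma}

\begin{proof}
The message includes the schedule that we now describe. The batches are served in order, and the nodes of each batch are served in order of
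depth. Let $Z$ be the set of nodes of one batch that have a given depth. When their turn comes, the nodes of $\pred(Z)$ are informed, by (B1). By (B2), the
leader knows the nonempty sets $\In(v)\cap\pred(Z)$ for $v\in Z$. Lemma~\ref{lem: cover} gives $O(\lambda^2)$ subsets of
$\pred(Z)$ whose transmissions, one subset per round, inform all of $Z$. Finally, for each loose node in order of depth, its predecessor
transmits alone.
\end{proof}

\paragraph{Sending to the leader.}
The next lemma replaces the term $\Delta$ in Lemma~\ref{lem: collect} by the number of nodes being polled.

\begin{lemma}\label{lem: dense collect}
Suppose that $B_i\subseteq R$, and that the leader knows $L_0,\dots,L_i$ and all edges from $L_j$ to $L_{j-1}$ for $j\le i$. Then,
for any $X\subseteq B_i$, it can learn everything known to the nodes of $X$ using one {\Dispatch} and $O(D\lambda+|X|)$ further rounds.
\end{lemma}

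\begin{proof}
Construct $\calT$ as in Lemma~\ref{lem: collect}, but include a node of $L_j$ only if it belongs to $X$ or has received a child.
Properties (F1) and (F2) still hold, and $\calT$ has at most $|X|$ leaves. Part~1 of stage $h$ is unchanged. In Part~2, the nodes of
height $h$ whose parents have greater height transmit one at a time.

The proof of ($\mathbf{I}_h$) carries over. A node $u$ of height $h$ gathers the data of $\calT_u$ in Part~1. It passes this data to
its parent in Part~1 if the parent has height $h$, and in Part~2 otherwise. A node that transmits in Part~2 has a sibling, and a tree with at most
$|X|$ leaves has at most $2|X|$ nodes that have siblings. So Part~2 takes at most $2|X|$ rounds over all stages.
\end{proof}

\subsection{The Protocol}

After the preparation, every unregistered node transmits in every round on the noise channel. It also runs $H_k$, with its
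own record, in every window of every selector channel $k$. A node stops both activities when it is told that it is registered. All
other transmissions follow instructions dispatched by the leader, which specify the rounds to be used.

Initially $R=\{r\}$. Phase $i$, for $i=0,\dots,D-1$, starts with $R=B_i$, with $Q_*=\emptyset$, and with the hypothesis of
Lemma~\ref{lem: dense collect} satisfied for $i$. It has three parts.

\emparagraph{Part 1: nodes.}
For $k=1,2,4,\dots$, the leader repeats the following $\lambda$ times. It waits for a full window of channel $k$ and collects from
$L_i$. It then registers the nodes that were heard by $L_i$ in this window, and dispatches the new set $R$. If $k\ge|L_{i+1}|$ then, as in
Section~\ref{sec: main}, these $\lambda$ iterations register all of $L_{i+1}$.

The leader does not know $|L_{i+1}|$, so after each value of $k$ it tests whether $L_i$ still has unregistered in-neighbors. The
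test is the ``echo'' technique of Kowalski and Pelc~\cite{KP}. For each $w\in L_i$ the leader picks an in-neighbor $u_w$. It takes
$\pred(w)$ if $w\ne r$, and any other registered node if $w=r$. (In phase $0$ all such nodes are in-neighbors of $r$.) If some $u_w$ is
unregistered or does not exist, the test fails at once. Otherwise each $w\in L_i$ gets its own round, in which $u_w$ is the only registered node that
transmits on the noise channel. Node $w$ hears $u_w$ if and only if it has no unregistered in-neighbor. The leader collects the
outcomes from $L_i$. Part~1 ends when the test succeeds, and then $R=B_{i+1}$.

\emparagraph{Part 2: edges.}
The nodes of $L_{i+1}$ transmit one at a time on the control channel, and the leader collects from $L_i$. It now knows all edges from
$L_{i+1}$ to $L_i$, so Lemma~\ref{lem: dense collect} applies for $i+1$.

\emparagraph{Part 3: batches.}
The loose set becomes a new, possibly empty, last batch of weight $1$. As long as the last two batches have equal weights, they are merged and
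their weights are added, as in the logarithmic method of Bentley and Saxe~\cite{BS}. This preserves (B1), and leaves at most
$\log_2D+1\le\lambda+1$ batches. It remains to restore (B2) for the resulting last batch $Q$. The instructions for this are dispatched
using the old partition.

First the nodes of $\pred(Q)$ transmit one at a time, and each node of $Q$ notes whom it hears. Then the nodes of $Q$ transmit
one at a time, in order of depth, forwarding all notes that they have. Each $v\in Q$ lies on the address of a registered node. Since
$Q$ is the last batch, (B1) implies that the part of this address from $v$ onwards stays in $Q$. So all notes reach $Q\cap R$,
and the leader collects from this set.

\begin{proof}[Proof of Theorem~\ref{thm: dense}]
We have seen that each phase establishes the starting conditions of the next one. After $D$ phases all nodes are registered, so the leader
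has all rumors.

Let $m_i$ be the number of nodes that enter $Y$ in phase $i$. Then $\sum_im_i\le n$ and $\sum_i|L_i|\le n$. Parts~1 and~2 of
phase $i$ make $O(\lambda^2)$ calls to {\Dispatch} and {\Collect}, each taking $O(D\lambda^3+m_i+|L_i|)$ rounds. Waiting for windows takes
$O(\lambda^2(|L_{i+1}|+1))$ rounds, since the values of $k$ grow geometrically and do not exceed $2|L_{i+1}|+1$. The tests and the transmissions of Part~2 take
$O(\lambda|L_i|+|L_{i+1}|)$ rounds. Part~3 takes $O(D\lambda^3+|Q|)$ rounds. A node belongs to the set $Q$ of at most $\lambda+1$ phases, because the weight of its
batch at least doubles each time after the first.

Adding these bounds and the cost of the preparation gives $O(n\lambda^2+D^2\lambda^5)$ rounds. When this many rounds have passed, the leader
broadcasts all rumors using Lemma~\ref{lem: shallow}. Each round costs $O(\lambda)$ steps, so the running time is
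$O(n\lambda^3+D^2\lambda^6)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
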